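\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Robin eigenvalues of convex domains]
{Reduced-dimensional analysis of Robin eigenvalues in convex domains:\\ two conjectures of Laugesen}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Laugesen conjectured that the second Robin eigenvalue of a convex domain is a concave function of the positive boundary parameter, and that the ratio of the second eigenvalue to the first is decreasing. The second conjecture was recently disproved for non-convex domains, and the convex case was left open. We show that both statements are false for convex domains in every dimension $n\ge2$. In the plane the counterexamples are trapezoids. For $n\ge3$ we determine all finite linear combinations of Robin eigenvalues that are concave on every convex domain, and we show that the ratio can oscillate any number of times. The main tool is a reduction, with an error estimate, of the Robin problem in a thin convex cylinder to a one-dimensional Schr\"odinger operator. For $n\ge 3$ its potential can be any piecewise linear function.
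\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

When a substance diffuses in a container with a partly permeable wall, its decay rates are the eigenvalues of the Laplacian with a Robin boundary condition. They increase with the permeability, from the Neumann values to the Dirichlet values. Much less is known about the shape of the curves that join these two extremes; see \cite{BFK,Lau}. This article answers two questions about that shape.

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $\alpha>0$. The problem
\begin{equation}\label{robin}
-\Delta u=\lambda u\ \ \text{in }\Omega,\qquad \partial_\nu u+\alpha u=0\ \ \text{on }\partial\Omega
\end{equation}
has eigenvalues $0<\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\le\dots$. The first one is a minimum of affine functions of $\alpha$, so it is concave. For a ball or a rectangular box the second one is concave as well, because it is the lowest eigenvalue among functions that are odd with respect to a hyperplane. Laugesen \cite[Section 2]{Lau} proposed the following two statements.
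\begin{description}
\item[(C)] For every bounded convex domain, $\alpha\mapsto\lambda_2(\Omega;\alpha)$ is concave on $(0,\infty)$.
\item[(R)] For every bounded Lipschitz domain, the ratio $\mathcal R_\Omega(\alpha):=\lambda_2(\Omega;\alpha)/\lambda_1(\Omega;\alpha)$ is decreasing on $(0,\infty)$.
\end{description}
He also reported numerical evidence of Kielty that both can fail for negative $\alpha$. Dai and Sun \cite{DS} recently proved (R) for boxes and disproved it for non-convex domains with a narrow passage. They asked whether (R) holds for convex domains. As far as we know, that question and conjecture (C) have remained open. Our results are as follows.
\begin{itemize}
\item Conjecture (C) is false in every dimension $n\ge2$. For any $m\ge 2$, none of $\lambda_2,\dots,\lambda_m$ is concave on a suitable thin polytope, which for $n=2$ is a trapezoid (Theorem~\ref{T:concave}).
\item Statement (R) is false for convex domains in every dimension $n\ge2$. There is a trapezoid whose Robin ratio lies below its Dirichlet ratio for all large $\alpha$ (Theorem~\ref{T:ratio}).
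\item For $n\ge3$, the sum $\sum_{k\le m}c_k\lambda_k$ is concave on every convex domain if and only if $c_1\ge\dots\ge c_m\ge0$. Moreover, $\mathcal R_\Omega$ can have any number of local minima in a prescribed interval (Corollaries~\ref{C:class} and~\ref{C:osc}).
\end{itemize}

The method comes from a different subject. Mel'nyk and Rohde \cite{MR} study nonlinear convection-dominated transport in a thin cylinder with cross-section $\varpi$. The solvability condition for a Neumann problem in $\varpi$ turns their lateral Robin-type condition into a zero-order term of a one-dimensional equation. For a linear condition, the coefficient of this term is proportional to $|\partial\varpi|/|\varpi|$. They control lateral integrals by an identity of Mel'nyk \cite{Mel} that converts them into volume integrals.

We let the cross-section vary slightly along the axis and use this term to design the limit problem. The result is
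\begin{equation}\label{intro:limit}
-f''+aV(x)f=\mu f\ \ \text{in }(0,1),\qquad f'(0)=f'(1)=0 ,
\end{equation}
where $a$ is the rescaled Robin parameter and $V$ is the first variation of the perimeter-to-volume ratio. In the plane, convexity of the domain forces $V$ to be convex, but a linear $V$ already refutes (C). For $n\ge3$ convexity does not restrict the shape of $V$, since cutting the corners off a square lowers its perimeter-to-area ratio. The planar counterexample to (R) needs a separate argument at large $\alpha$. It combines Rellich's identity with a weighted comparison of two eigenfunctions.

Robin eigenvalues in thin tubes were studied by Bouchitt\'e, Mascarenhas and Trabucho \cite{BMT}, and in thin convex double cones with $\alpha<0$ by Kielty \cite{Kie}. The effect of cutting corners is familiar from Cheeger's problem \cite{KL}. The first-order expansion of Robin eigenvalues as $\alpha\to\infty$ is known, see for instance \cite{Fil}. We prove the two one-sided bounds that we need for polytopes.

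The article is arranged as follows. Section~\ref{S2} introduces the thin cylinders and the assumptions on them. Section~\ref{S3} constructs convex cylinders with a given potential. In Section~\ref{S4} we derive the limit problem formally and then prove two statements about its eigenvalues. Section~\ref{S5} contains the error estimate and its consequences. Large Robin parameters are treated in Section~\ref{S6}, and Section~\ref{S7} discusses the results and what remains open.

\section{Problem statement}\label{S2}

The eigenvalues of \eqref{robin} are given by the min-max principle for the form
$$
Q_\alpha(u):=\int_\Omega|\nabla u|^2+\alpha\int_{\partial\Omega}u^2\,d\sigma,\qquad u\in H^1(\Omega).
$$
They are continuous and nondecreasing in $\alpha$. They tend to the Neumann eigenvalues as $\alpha\to0$ and to the Dirichlet eigenvalues as $\alpha\to\infty$, and
\begin{equation}\label{scaling}
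\lambda_k(t\Omega;\alpha)=t^{-2}\lambda_k(\Omega;t\alpha),\qquad t>0;
\end{equation}
see \cite{BFK}. Below, piecewise linear functions are continuous and have finitely many pieces.

Fix unit vectors $e_1,\dots,e_N\in\R^{n-1}$ and numbers $p_1,\dots,p_N>0$ such that
$$
\varpi:=\{\xi\in\R^{n-1}\colon \xi\cdot e_j<p_j,\ j=1,\dots,N\}
$$
is bounded. For $x\in[0,1]$ and a small parameter $\e>0$ put
$$
\varpi_\e(x):=\{\xi\colon \xi\cdot e_j<p_j+\e\phi_j(x),\ j=1,\dots,N\},\qquad
\varrho_\e(x):=\frac{|\partial\varpi_\e(x)|}{|\varpi_\e(x)|}.
$$
For $n=2$ the boundary measure of the cross-section is the counting measure. The thin cylinder is
\begin{equation}\label{cyl}
\Omega_\e:=\{(x,y)\in(0,1)\times\R^{n-1}\colon\ \e^{-2}y\in\varpi_\e(x)\},
\end{equation}
and $\Gamma_\e:=\partial\Omega_\e\cap\{0<x<1\}$ is its lateral surface. We make two assumptions.
\begin{description}
\item[A1] The functions $\phi_j$ are nonnegative, concave and piecewise linear on $[0,1]$.
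\item[A2] There are a constant $M>0$ and a piecewise linear function $V$ such that
$\varrho_\e(x)=M+\e V(x)+\mathcal O(\e^2)$ uniformly in $x\in[0,1]$.
\end{description}
By {\bf A1}, the set $\Omega_\e$ is a convex polytope, and for some constant $C$
\begin{equation}\label{incl}
\varpi\subset\varpi_\e(x)\subset(1+C\e)\varpi .
\end{equation}

We take the Robin parameter in the form $\alpha=\e a$. The task is to describe $\lambda_k(\Omega_\e;\e a)$ as $\e\to0$, uniformly for $a$ in bounded subsets of $[0,\infty)$.

\section{Existence of convex cylinders with a given potential}\label{S3}

\begin{lemma}\label{L:exist}
Let $V$ be piecewise linear on $[0,1]$. If $n=2$, assume also that $V$ is convex and nonpositive. Then there are cylinders \eqref{cyl} in $\R^n$ that satisfy {\bf A1} and {\bf A2} with this $V$.
\end{lemma}

\begin{proof}
{\bf 1.} For $n=2$ take $\varpi_\e(x)=\{|\xi|<1-\e V(x)\}$. Then $\varrho_\e=(1-\e V)^{-1}=1+\e V+\mathcal O(\e^2)$.

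\smallskip
{\bf 2.} For $n=3$ consider the octagons
$$
O(p,q):=\{\xi\in\R^2\colon |\xi_1|<p,\ |\xi_2|<p,\ |\xi_1|+|\xi_2|<q\},\qquad p<q<2p .
$$
Their area and perimeter are
$$
A=4p^2-2(2p-q)^2,\qquad P=8p-4(2-\sqrt2)(2p-q).
$$
Let $\varrho(p,q)=P/A$. At $(p,q)=(1,\frac74)$ we have $A=\frac{31}8$, $P=6+\sqrt2$, $\partial_qA=1$ and $\partial_qP=4(2-\sqrt2)$. Hence
$$
\varrho_q:=\partial_q\varrho(1,\tfrac74)=A^{-2}\big(25-\tfrac{33}2\sqrt2\big)>0 .
$$
Since $\varrho$ is homogeneous of degree $-1$, Euler's relation gives $\varrho_p:=\partial_p\varrho(1,\frac74)<0$.

Separate the convex and the concave breakpoints of $V$ to write $V=\psi_2-\psi_1$ with $\psi_1,\psi_2$ concave and piecewise linear. After adding the same constant to both, they are nonnegative. Put
$$
\varpi_\e(x):=O\Big(1+\frac{\e\psi_1(x)}{|\varrho_p|},\ \frac74+\frac{\e\psi_2(x)}{\varrho_q}\Big).
$$
Then {\bf A1} holds, and Taylor's formula gives $\varrho_\e=\varrho(1,\frac74)+\e(\psi_2-\psi_1)+\mathcal O(\e^2)$.

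\smallskip
{\bf 3.} For $n>3$ take the product of this octagon with $(-1,1)^{n-3}$. This adds the constant $n-3$ to $\varrho_\e$.
\end{proof}

\section{Formal asymptotic analysis}\label{S4}

The following derivation explains the scaling and is not used in the proofs. As in \cite{MR}, we look for an eigenfunction as a longitudinal profile with a transversal corrector,
$$
u\approx w(x)+\e^3w_1(x,\xi),\qquad \xi=\e^{-2}y .
$$
The leading terms of \eqref{robin} with $\alpha=\e a$ give the Neumann problem
$$
-\Delta_\xi w_1=\e\,(w''+\lambda w)\ \ \text{in }\varpi_\e(x),\qquad
\partial_{\nu_\xi}w_1=-aw\ \ \text{on }\partial\varpi_\e(x).
$$
It is solvable exactly when $-w''+\e^{-1}a\varrho_\e w=\lambda w$. In that case $w_1=-awY$, where
\begin{equation}\label{Y}
\Delta_\xi Y=\varrho_\e(x)\ \ \text{in }\varpi_\e(x),\qquad \partial_{\nu_\xi}Y=1\ \ \text{on }\partial\varpi_\e(x).
\end{equation}
By {\bf A2} we expect $\lambda\approx\e^{-1}Ma+\mu$, where $\mu$ is an eigenvalue of \eqref{intro:limit}. The conditions at the ends are of Neumann type because $\alpha\to0$.

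\subsection{Limit problem}
Denote the eigenvalues of \eqref{intro:limit} by $\mu_1(a;V)<\mu_2(a;V)<\dots$. They are simple, so they depend analytically on $a$ \cite[Chapter VII]{Kato}. We first consider a linear potential. The computation is that of the quadratic Stark effect in a box, and we use the Dalgarno--Lewis method \cite{DL}.

\begin{proposition}\label{P:stark}
Let $V(x)=-x$. As $a\to0$,
$$
\mu_1(a;V)=-\frac a2-\frac{a^2}{120}+\mathcal O(a^3),
$$
and for $k\ge2$, with $\kappa=(k-1)\pi$,
\begin{equation}\label{stark}
\mu_k(a;V)=\kappa^2-\frac a2+\Big(\frac1{48\kappa^2}+\frac7{16\kappa^4}\Big)a^2+\mathcal O(a^3).
\end{equation}
\end{proposition}

\begin{proof}
Put $t=x-\frac12$. By the reflection $x\mapsto1-x$ we have $\mu_k(a;V)=-\frac a2+\mu_k(a;t)$. Let $f_0$ be the $k$-th normalized eigenfunction for $a=0$. Since $\int tf_0^2=0$, the linear term of $\mu_k(a;t)$ vanishes. The coefficient of $a^2$ is $\int_0^1tf_0g\,dx$, where
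\begin{equation}\label{g}
g''+\kappa^2g=tf_0,\qquad g'(0)=g'(1)=0 .
\end{equation}
For $k=1$ we have $\kappa=0$, $f_0=1$ and $g'=\frac12(t^2-\frac14)$. The coefficient is then $-\int (g')^2=-\frac1{120}$.

For $k\ge2$ we have $f_0=\sqrt2\cos\kappa x$, and direct substitution shows that
$$
g=Ff_0'+\frac{t}{4\kappa^2}f_0,\qquad F:=\frac{\frac14-t^2}{4\kappa^2}+\frac1{4\kappa^4},
$$
solves \eqref{g}. We have $f_0^2=2$ at both ends and $m_2:=\int t^2f_0^2=\frac1{12}+\frac1{2\kappa^2}$. Integration by parts gives
\begin{align*}
\int_0^1tf_0g\,dx&=\frac1{4\kappa^4}-\frac12\int_0^1(tF)'f_0^2\,dx+\frac{m_2}{4\kappa^2}\\
&=\frac1{8\kappa^4}-\frac1{32\kappa^2}+\frac{5m_2}{8\kappa^2}
=\frac1{48\kappa^2}+\frac7{16\kappa^4}.\qedhere
\end{align*}
\end{proof}

Next we consider potentials with several wells. For affine functions $\ell_1,\dots,\ell_m$ on $\R$, let $\ell_{(1)}(a)\le\dots\le\ell_{(m)}(a)$ be their values at $a$ in increasing order.

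\begin{proposition}\label{P:wells}
Let $J\subset(0,\infty)$ be a compact interval, let $\ell_1,\dots,\ell_m$ be affine and let $\theta>0$. There are a piecewise linear $V$ and a constant $E$ such that
$$
|\mu_k(a;V)-E-\ell_{(k)}(a)|\le\theta\qquad\text{for } a\in J,\ \ k=1,\dots,m.
$$
\end{proposition}

\begin{proof}
Write $\ell_j(a)=\ell_j(0)+\gamma_ja$. For large $E$ there are disjoint closed intervals $I_1,\dots,I_m\subset(0,1)$ with $\pi^2|I_j|^{-2}=E+\ell_j(0)$. Let $I$ be their union, and let $V_0$ be piecewise linear with $V_0=\gamma_j$ on $I_j$. The Dirichlet eigenvalues of $-\partial_x^2+aV_0$ in the interior of $I$ are
$$
i^2\big(E+\ell_j(0)\big)+\gamma_ja,\qquad i\ge1,\ \ j=1,\dots,m .
$$
We fix $E$ so large that, for all $a\in J$, the lowest $m$ of them are those with $i=1$. They are then $E+\ell_{(k)}(a)$, $k=1,\dots,m$.

Put $V_L:=V_0+L\operatorname{dist}(\cdot,I)$, and fix $a\in J$ and $k\le m$. By the min-max principle, $\mu_k(a;V_L)$ is nondecreasing in $L$ and has a limit $\mu_*\le E+\ell_{(k)}(a)$ as $L\to\infty$. The first $k$ normalized eigenfunctions are therefore bounded in $H^1(0,1)$. Along a subsequence they converge uniformly, and weakly in $H^1$, to orthonormal functions that vanish outside $I$. On the span of these limits the Rayleigh quotient of $-\partial_x^2+aV_0$ is at most $\mu_*$. Hence $\mu_*=E+\ell_{(k)}(a)$.

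By Dini's theorem the convergence is uniform on $J$. It remains to take $V=V_L$ with $L$ large.
\end{proof}

\section{Justification}\label{S5}

\begin{remark}
In this section $C$ denotes positive constants that do not depend on $\e$, on $x$, or on the functions being estimated. The norm $\|\cdot\|$ is that of $L^2(\Omega_\e)$.
\end{remark}

We use Poincar\'e's inequality in the following form \cite[Lemma 7.16 and (7.45)]{GT}. Let $\omega$ be a bounded convex domain, let $S\subset\omega$ have positive measure, and let $\psi_S$ be the mean of $\psi$ over $S$. Then for $p=1,2$
\begin{equation}\label{poinc}
\|\psi-\psi_S\|_{L^p(\omega)}\le C\|\nabla\psi\|_{L^p(\omega)},
\end{equation}
where $C$ depends only on the dimension, an upper bound for $\operatorname{diam}\omega$ and a lower bound for $|S|$.

Testing \eqref{Y} with $\psi$ gives the identity of \cite{Mel,MR},
$$
\int_{\partial\varpi_\e(x)}\psi\,d\sigma=\varrho_\e(x)\int_{\varpi_\e(x)}\psi+\int_{\varpi_\e(x)}\nabla Y\cdot\nabla\psi .
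$$
Our cross-sections have corners. We therefore prove the consequence that we need directly, without estimating $Y$.

\begin{lemma}\label{L:trace}
Under {\bf A1} and {\bf A2}, for small $\e$ and all $u\in H^1(\Omega_\e)$,
\begin{equation}\label{trace}
\Big|\,\e\int_{\Gamma_\e}u^2\,d\sigma-\int_{\Omega_\e}\Big(\frac M\e+V\Big)u^2\Big|
\le C\e\big(\|u\|^2+\|\nabla_yu\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega=\varpi_\e(x)$, let $\psi\in C^1(\overline\omega)$ and put $h=|\psi-\psi_\omega|$. On $\partial\omega$ we have $\xi\cdot\nu\ge\min_jp_j>0$. The divergence theorem, \eqref{incl} and \eqref{poinc} give
$$
\Big|\int_{\partial\omega}\psi\,d\sigma-\varrho_\e(x)\int_\omega\psi\Big|
\le\int_{\partial\omega}h\,d\sigma\le C\int_\omega\operatorname{div}(h\xi)\le C\int_\omega|\nabla\psi| .
$$
By density we may assume $u\in C^1(\overline\Omega_\e)$. We rescale the last inequality to $\e^2\omega$, apply it to $u^2(x,\cdot)$ and integrate in $x$. For
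$$
S(u):=\int_0^1\int_{\partial(\e^2\varpi_\e(x))}u^2\,d\sigma_y\,dx
$$
this yields
$$
\Big|S(u)-\e^{-2}\int_{\Omega_\e}\varrho_\e u^2\Big|\le C\|u\|\,\|\nabla_yu\| .
$$
By {\bf A2}, estimate \eqref{trace} therefore holds with $S(u)$ in place of the integral over $\Gamma_\e$.

On the face $y\cdot e_j=\e^2p_j+\e^3\phi_j(x)$ the surface element is $(1+\e^6(\phi_j')^2)^{1/2}d\sigma_y\,dx$. Hence
$$
0\le\int_{\Gamma_\e}u^2\,d\sigma-S(u)\le C\e^6S(u)\le C\e^4\big(\|u\|^2+\|\nabla_yu\|^2\big),
$$
which completes the proof.
\end{proof}

\begin{theorem}\label{T:red}
Let {\bf A1} and {\bf A2} hold. For all $k\ge1$ and $a_0>0$ there are $C,\e_0>0$ such that
\begin{equation}\label{main}
\max_{a\in[0,a_0]}\Big|\lambda_k(\Omega_\e;\e a)-\frac{Ma}\e-\mu_k(a;V)\Big|\le C\e,\qquad 0<\e<\e_0 .
\end{equation}
\end{theorem}

\begin{proof}
Put
$$
q_\e(u):=Q_{\e a}(u)-\e^{-1}Ma\|u\|^2,\qquad A_\e:=|\e^2\varpi| .
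$$
Write $\mu_j=\mu_j(a;V)$, and let $f_j$ be the corresponding orthonormal eigenfunctions. All constants below are uniform in $a\in[0,a_0]$.

\smallskip
{\bf 1.} Take $u(x,y)=f(x)$ with $f\in\operatorname{span}\{f_1,\dots,f_k\}$. Then $\|f\|_{H^1(0,1)}\le C\|f\|_{L^2(0,1)}$. By \eqref{incl}, every cross-section has measure $(1+\mathcal O(\e))A_\e$. The two bases contribute at most $C\e A_\e\|f\|_{H^1(0,1)}^2$ to $q_\e(u)$. Lemma~\ref{L:trace} now gives
$$
q_\e(u)\le A_\e\int_0^1\big((f')^2+aVf^2\big)\,dx+C\e A_\e\|f\|^2_{H^1(0,1)}\le(\mu_k+C\e)\|u\|^2 .
$$
The upper bound in \eqref{main} follows from the min-max principle.

\smallskip
{\bf 2.} Let $u\in H^1(\Omega_\e)$ and put $K=1+a_0\max|V|$. We drop the nonnegative integrals over the bases and use Lemma~\ref{L:trace}. For small $\e$ this gives
$$
q_\e(u)+K\|u\|^2\ge\|\partial_xu\|^2+\tfrac12\|\nabla_yu\|^2+\int_{\Omega_\e}Wu^2,
\qquad W:=aV+K-C_1\e\ge\tfrac12 ,
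$$
with a constant $C_1$. Let $f(x)$ be the mean of $u(x,\cdot)$ over $\e^2\varpi$. The straight cylinder $(0,1)\times\e^2\varpi$ lies in $\Omega_\e$. So $f\in H^1(0,1)$, and Jensen's inequality yields
\begin{equation}\label{low1}
q_\e(u)+K\|u\|^2\ge A_\e\int_0^1\big((f')^2+Wf^2\big)\,dx+\tfrac12\|\nabla_yu\|^2 .
\end{equation}
By \eqref{poinc} on each cross-section, $\|u-f\|\le C\e^2\|\nabla_yu\|$. Therefore
\begin{equation}\label{low2}
\begin{split}
\|u\|^2&\le(1+\e)\|f\|^2+(1+\e^{-1})\|u-f\|^2\\
&\le(1+C\e)A_\e\int_0^1f^2\,dx+C\e^3\|\nabla_yu\|^2 .
\end{split}
\end{equation}

\smallskip
{\bf 3.} Suppose that $f$ is orthogonal to $f_1,\dots,f_{k-1}$ in $L^2(0,1)$. These are $k-1$ linear conditions on $u$. Put $\rho:=\mu_k+K-C_1\e$, so that $\frac12\le\rho\le C$. The integral in \eqref{low1} is at least $\rho\int_0^1f^2\,dx$. Together with \eqref{low2}, this gives for small $\e$
$$
\rho\|u\|^2\le(1+C\e)\big(q_\e(u)+K\|u\|^2\big).
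$$
Hence $q_\e(u)\ge(\mu_k-C\e)\|u\|^2$ on a subspace of codimension at most $k-1$. The lower bound in \eqref{main} follows from the max-min principle.
\end{proof}

We can now disprove conjecture (C).

\begin{theorem}\label{T:concave}
For all $n\ge2$ and $m\ge2$ there are a convex polytope $\Omega\subset\R^n$ and a number $\alpha_0>0$ such that
\begin{equation}\label{nonconc}
\lambda_k(\Omega;\alpha_0)+\lambda_k(\Omega;3\alpha_0)>2\lambda_k(\Omega;2\alpha_0),\qquad k=2,\dots,m .
\end{equation}
For $n=2$ one can take the trapezoid $\{0<x<1,\ |y|<\e^2(1+\e x)\}$ with any sufficiently small $\e$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:exist} with $V(x)=-x$. For $n=2$ it gives the stated trapezoid. By \eqref{stark} there is $a_*>0$ such that
$$
d_k:=\mu_k(a_*;V)+\mu_k(3a_*;V)-2\mu_k(2a_*;V)>0,\qquad k=2,\dots,m .
$$
Take $\Omega=\Omega_\e$ and $\alpha_0=\e a_*$. The term $Ma/\e$ in \eqref{main} is linear in $a$ and cancels. Hence the two sides of \eqref{nonconc} differ by $d_k+\mathcal O(\e)$, which is positive for small $\e$.
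\end{proof}

In dimension three and higher, the lowest eigenvalue curves can follow any arrangement of straight lines.

\begin{theorem}\label{T:lines}
Let $n\ge3$, let $J\subset(0,\infty)$ be a compact interval, let $\ell_1,\dots,\ell_m$ be affine and let $\theta>0$. There are a convex polytope $\Omega\subset\R^n$, a number $\tau>0$ and an affine function $\ell_0$ such that
$$
\big|\tau\lambda_k(\Omega;\alpha)-\ell_0(\alpha)-\ell_{(k)}(\alpha)\big|\le\theta
\qquad\text{for }\alpha\in J,\ \ k=1,\dots,m .
$$
\end{theorem}

\begin{proof}
Take $V$ and $E$ from Proposition~\ref{P:wells} with $\theta/2$ in place of $\theta$, and take $\Omega_\e$ from Lemma~\ref{L:exist}. Put $\Omega=\e\Omega_\e$, $\tau=\e^2$ and $\ell_0(\alpha)=E+M\alpha/\e$. By \eqref{scaling}, $\tau\lambda_k(\Omega;\alpha)=\lambda_k(\Omega_\e;\e\alpha)$. For small $\e$ the claim follows from Theorem~\ref{T:red}.
\end{proof}

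\begin{corollary}\label{C:class}
Let $n\ge3$ and $c_1,\dots,c_m\in\R$. The function $\alpha\mapsto\sum_{k=1}^mc_k\lambda_k(\Omega;\alpha)$ is concave on $(0,\infty)$ for every bounded convex domain $\Omega\subset\R^n$ if and only if $c_1\ge c_2\ge\dots\ge c_m\ge0$.
\end{corollary}

\begin{proof}
Put $c_{m+1}=0$. Sufficiency is classical. By Ky Fan's principle \cite{Fan}, $\lambda_1+\dots+\lambda_k$ is the minimum of $Q_\alpha(v_1)+\dots+Q_\alpha(v_k)$ over $L^2$-orthonormal families in $H^1(\Omega)$. It is therefore concave in $\alpha$, and
$$
\sum_{k=1}^m c_k\lambda_k=\sum_{k=1}^m(c_k-c_{k+1})(\lambda_1+\dots+\lambda_k).
$$

Conversely, suppose that $c_k<c_{k+1}$ for some $k\le m$. Apply Theorem~\ref{T:lines} with $J=[1,3]$ and the $m+1$ functions
$$
\ell_k=3k+(\alpha-2),\qquad\ell_{k+1}=3k-(\alpha-2),\qquad\ell_j\equiv3j\ \ (j\ne k,k+1).
$$
On $J$ we have $\sum_jc_j\ell_{(j)}=\mathrm{const}+(c_{k+1}-c_k)|\alpha-2|$. So the second difference of $\tau\sum_jc_j\lambda_j$ at the points $1,2,3$ is at least $2(c_{k+1}-c_k)-4\theta\sum_j|c_j|$. This is positive for small $\theta$.
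\end{proof}

\begin{corollary}\label{C:osc}
Let $n\ge3$, $m\ge2$ and $0<\alpha_-<\alpha_+$. There is a convex polytope $\Omega\subset\R^n$ such that $\mathcal R_\Omega$ has at least $m-1$ local minima in $(\alpha_-,\alpha_+)$, separated by points at which it is strictly larger.
\end{corollary}

\begin{proof}
Let $\alpha_-=a_1<\dots<a_m=\alpha_+$ be equally spaced with step $h$. Apply Theorem~\ref{T:lines} with $J=[\alpha_-,\alpha_+]$ and $\ell_j(\alpha)=(\alpha-a_j)^2-\alpha^2$. The difference $\ell_{(2)}-\ell_{(1)}$ equals $h^2$ at each $a_j$ and vanishes at each midpoint $\hat a_i=\frac12(a_i+a_{i+1})$. For $2\theta<h^2$ it follows that
$$
\mathcal R_\Omega(a_j)-1\ge\frac{h^2-2\theta}{\tau\lambda_1(\Omega;\alpha_+)},\qquad
\mathcal R_\Omega(\hat a_i)-1\le\frac{2\theta}{\tau\lambda_1(\Omega;\alpha_-)} .
$$
Since $\lambda_1$ is concave and vanishes at $\alpha=0$, we have $\lambda_1(\Omega;\alpha_+)\le(\alpha_+/\alpha_-)\lambda_1(\Omega;\alpha_-)$. Choose $\theta$ with $h^2-2\theta>2\theta\alpha_+/\alpha_-$. Then $\mathcal R_\Omega(\hat a_i)<\mathcal R_\Omega(a_j)$ for all $i$ and $j$, so each interval $(a_i,a_{i+1})$ contains a local minimum.
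\end{proof}

\section{Large Robin parameters and the ratio in every dimension}\label{S6}

Corollary~\ref{C:osc} does not cover the plane. Here we treat all $n\ge2$ by a different example. For small $\delta\ge0$ put
$$
T_\delta:=\{(x,s)\in\R^2\colon |x|<s,\ \ \delta<s<1\},\qquad
D_\delta:=T_\delta\times(-r,r)^{n-2},\qquad r:=\sqrt2-1 .
$$
Thus $T_0$ is a right isosceles triangle with inradius $r$ and incentre $(0,1-r)$. For $\delta>0$ the trapezoid $T_\delta$ is obtained from it by cutting off the right angle. We denote the new side by $\Sigma_\delta:=\{|x|<\delta,\ s=\delta\}$, and we write $\Lambda_k(\cdot)$ for Dirichlet eigenvalues.

The first three Dirichlet eigenvalues of $T_0$ are $\frac52\pi^2$, $5\pi^2$ and $\frac{13}2\pi^2$. The second one is the first eigenvalue of the half $T_0\cap\{x>0\}$, so its eigenfunction is odd in $x$. As $\delta\downarrow0$, the domains $T_\delta$ increase to $T_0$. Hence the eigenvalues converge, and so do the first two normalized eigenfunctions $u_{1,\delta}$, $u_{2,\delta}$, extended by zero, in $H^1_0(T_0)$.

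Consequently, for small $\delta$ the eigenvalue $\Lambda_2(T_\delta)$ is simple and $u_{2,\delta}$ is odd in $x$. It is then the first eigenfunction of $T_\delta^+:=T_\delta\cap\{x>0\}$. We choose the signs so that $u_{1,\delta}>0$ in $T_\delta$ and $u_{2,\delta}>0$ in $T_\delta^+$.

The next lemma is a simple relative of the gradient estimate for $u_2/u_1$ in \cite{SWYY}.

\begin{lemma}\label{L:cut}
There is a constant $C$ such that, for all small $\delta>0$,
$$
|\partial_\nu u_{2,\delta}|\le C\delta\,|\partial_\nu u_{1,\delta}|\qquad\text{on }\Sigma_\delta .
$$
\end{lemma}

\begin{proof}
{\bf 1.} The segment $\{x=\frac14,\ \frac14\le s\le1\}$ stays away from the vertices and meets two sides transversally. By odd reflection across these sides and interior estimates, $u_{k,\delta}\to u_{k,0}$ in $C^1$ near the segment. By Hopf's lemma, $\partial_su_{1,0}\neq0$ at its end points. So on the segment
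$$
u_{1,\delta}\ge c\,(s-\tfrac14)(1-s),\qquad u_{2,\delta}\le C(s-\tfrac14)(1-s),
$$
with $c,C>0$ independent of small $\delta$.

Put $\beta:=(\Lambda_2(T_\delta)-\Lambda_1(T_\delta))^{1/2}$. Since $\beta\to\pi\sqrt{5/2}$, we have $4<\beta<6$ for small $\delta$. In particular $1<\beta/4<\pi/2$. Hence there is $K$, independent of $\delta$, such that
$$
w:=K\sin(\beta x)\,u_{1,\delta}-u_{2,\delta}
$$
is nonnegative on the segment.

\smallskip
{\bf 2.} Let $G:=T_\delta\cap\{0<x<\frac14\}$. On the rest of $\partial G$ the function $w$ vanishes. The first Dirichlet eigenfunction of a convex domain is log-concave \cite{BL}, and $u_{1,\delta}$ is even in $x$. Thus $\partial_xu_{1,\delta}\le0$ for $x>0$, and
$$
-\Delta w-\Lambda_2(T_\delta)\,w=-2K\beta\cos(\beta x)\,\partial_xu_{1,\delta}\ge0\qquad\text{in }G .
$$
Moreover $\Lambda_1(G)>\Lambda_1(T_\delta^+)=\Lambda_2(T_\delta)$. Testing with the negative part of $w$ therefore gives $w\ge0$ in $G$.

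By symmetry, $|u_{2,\delta}|\le6K|x|\,u_{1,\delta}$ for $|x|<\frac14$. Both functions vanish on $\Sigma_\delta$ and are smooth up to this open side, on which $|x|<\delta$. The claim follows.
\end{proof}

\begin{lemma}\label{L:large}
Let $D\subset\R^n$ be a convex polytope that is symmetric under $x\mapsto-x$. Let $U_1,U_2$ be normalized Dirichlet eigenfunctions for $\Lambda_1=\Lambda_1(D)$ and $\Lambda_2=\Lambda_2(D)$, and suppose that $U_2$ is odd in $x$. Put $B_k:=\int_{\partial D}(\partial_\nu U_k)^2d\sigma$. Then, as $\alpha\to\infty$,
$$
\lambda_1(D;\alpha)\ge\Lambda_1-\frac{B_1+o(1)}\alpha,\qquad
\lambda_2(D;\alpha)\le\Lambda_2-\frac{B_2+o(1)}\alpha .
$$
\end{lemma}

\begin{proof}
Here $\|\cdot\|$ is the norm of $L^2(D)$. Since $D$ is convex, $U_k\in H^2(D)$ \cite[Chapter 3]{Gri}. Thus $\partial_\nu U_k\in L^2(\partial D)$. By Green's formula, for $c\in\R$ and $w\in H^1(D)$,
\begin{equation}\label{green}
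Q_\alpha(cU_k+w)-\Lambda_k\|cU_k+w\|^2
=2c\int_{\partial D}w\,\partial_\nu U_k\,d\sigma+Q_\alpha(w)-\Lambda_k\|w\|^2 .
\end{equation}

{\bf 1.} There is $\alpha_1$ such that $Q_{\alpha_1}(w)\ge\Lambda_1\|w\|^2$ for all $w\in H^1(D)$ orthogonal to $U_1$ in $L^2(D)$. Otherwise compactness would give $w\in H^1_0(D)$ with $w\perp U_1$, $\|w\|=1$ and $\|\nabla w\|^2\le\Lambda_1$, which contradicts $\Lambda_1<\Lambda_2$.

Write any normalized $v\in H^1(D)$ as $cU_1+w$ with $w\perp U_1$ and $|c|\le1$. For $\alpha>\alpha_1$, identity \eqref{green} gives
$$
Q_\alpha(v)-\Lambda_1\ge\int_{\partial D}\big(2cw\,\partial_\nu U_1+(\alpha-\alpha_1)w^2\big)\,d\sigma\ge-\frac{B_1}{\alpha-\alpha_1} .
$$

{\bf 2.} The first Robin eigenfunction is even in $x$, so every odd function is a test function for $\lambda_2$. Take $U_2+g/\alpha$ with a fixed odd $g\in C^1(\overline D)$. By \eqref{green},
$$
\lambda_2(D;\alpha)\le\Lambda_2+\frac1\alpha\int_{\partial D}\big(2g\,\partial_\nu U_2+g^2\big)\,d\sigma+\mathcal O(\alpha^{-2}).
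$$
Traces of such $g$ approximate the odd function $-\partial_\nu U_2$ in $L^2(\partial D)$. So the integral can be made arbitrarily close to $-B_2$.
\end{proof}

\begin{theorem}\label{T:ratio}
Let $n\ge2$. For every sufficiently small $\delta>0$, the convex polytope $D=D_\delta$ satisfies
\begin{equation}\label{below}
\mathcal R_D(\alpha)<\frac{\Lambda_2(D)}{\Lambda_1(D)}=\lim_{\alpha'\to\infty}\mathcal R_D(\alpha')\qquad\text{for all large }\alpha .
\end{equation}
Hence $\mathcal R_D$ attains its minimum over $(0,\infty)$, and there is no half-line $(\alpha_*,\infty)$ on which it is nonincreasing.
\end{theorem}

\begin{proof}
{\bf 1.} The first two Dirichlet eigenvalues of $(-r,r)$ differ by $3\pi^2/(4r^2)>4\pi^2$, while $\Lambda_2(T_\delta)-\Lambda_1(T_\delta)\to\frac52\pi^2$. So for small $\delta$ the first two Dirichlet eigenfunctions of $D$ are $U_k=u_{k,\delta}\otimes\chi$. Here $\chi$ is the normalized first eigenfunction of $(-r,r)^{n-2}$, and it is omitted if $n=2$. In particular, Lemma~\ref{L:large} applies. Put
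$$
b_k:=\int_{\Sigma_\delta\times(-r,r)^{n-2}}(\partial_\nu U_k)^2\,d\sigma=\int_{\Sigma_\delta}(\partial_\nu u_{k,\delta})^2\,d\sigma .
$$
Hopf's lemma gives $b_1>0$, and Lemma~\ref{L:cut} gives $b_2\le C^2\delta^2b_1$. Thus $b_2<b_1$ for small $\delta$.

\smallskip
{\bf 2.} Let $z_0=(0,1-r,0,\dots,0)$ and write $\Lambda_k=\Lambda_k(D)$. Rellich's identity \cite{Rel}, which is valid because $U_k\in H^2(D)$, reads
$$
\int_{\partial D}\big((z-z_0)\cdot\nu\big)(\partial_\nu U_k)^2\,d\sigma_z=2\Lambda_k .
$$
On the face $\Sigma_\delta\times(-r,r)^{n-2}$ we have $(z-z_0)\cdot\nu=1-r-\delta$. On all other faces $(z-z_0)\cdot\nu=r$. Therefore
$$
rB_k+(1-2r-\delta)\,b_k=2\Lambda_k .
$$
For $\delta<1-2r=3-2\sqrt2$ we obtain, using $b_2<b_1$ and $\Lambda_1<\Lambda_2$,
$$
\gamma:=\frac{B_2}{\Lambda_2}-\frac{B_1}{\Lambda_1}
=\frac{1-2r-\delta}r\Big(\frac{b_1}{\Lambda_1}-\frac{b_2}{\Lambda_2}\Big)>0 .
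$$

{\bf 3.} By Lemma~\ref{L:large},
$$
\mathcal R_D(\alpha)\le\frac{\Lambda_2}{\Lambda_1}\Big(1-\frac{\gamma+o(1)}\alpha\Big)\qquad\text{as }\alpha\to\infty ,
$$
which proves \eqref{below}. A function that is nonincreasing on a half-line cannot lie below its limit there. Finally, $\mathcal R_D$ is continuous and tends to $+\infty$ as $\alpha\to0$, so by \eqref{below} it attains its minimum.
\end{proof}

\section{Conclusions and discussion}\label{S7}

{\bf 1.} Theorems~\ref{T:concave} and~\ref{T:ratio} refute conjecture (C) and the convex case of (R) in every dimension $n\ge2$. The corners of the examples are not essential. Each failure is witnessed by finitely many strict inequalities at finitely many values of $\alpha$. For fixed $\alpha$, Robin eigenvalues are continuous under Hausdorff convergence of convex bodies with nonempty interior \cite{Cito}. So both statements also fail on smooth strictly convex domains.

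\smallskip
{\bf 2.} The two planar examples work in opposite regimes. Concavity fails near the Neumann end. There the slight taper of a thin trapezoid acts as a linear potential, which couples the second mode to the first more strongly than to all higher modes together. Monotonicity fails near the Dirichlet end. For a polygon circumscribed about a disc, Rellich's identity makes the $\alpha^{-1}$ term of the ratio vanish. Cutting off a corner that lies on the nodal line of the second eigenfunction makes this term negative.

\smallskip
{\bf 3.} For $n\ge3$, Corollary~\ref{C:class} shows that convexity of the domain yields no concave linear combinations beyond those that Ky Fan's principle gives for every domain. We have not obtained the corresponding classification in the plane. There $\lambda_2+c\lambda_1$ is always concave if $c\ge1$. Proposition~\ref{P:stark} and the proof of Theorem~\ref{T:concave} show that it is not concave on thin trapezoids if
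$$
c<\frac5{2\pi^2}+\frac{105}{2\pi^4}\approx0.79 .
$$
The optimal constant for convex planar domains lies between these two values, and we do not know it. We also do not know whether the number of local minima of $\mathcal R_\Omega$ is bounded among convex planar domains.

\end{document}
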